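\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{On the spectral theory of Razamat's hyperbolic $A_2$ and $A_3$ kernels}
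\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruijsenaars conjectured that the hyperbolic versions of Razamat's $A_2$ and $A_3$ kernel functions are diagonalized by a unitary transform, whose kernel consists of meromorphic joint eigenfunctions of the associated difference operators. We prove both conjectures, for all positive values of the scale parameters, and we determine the structure of the spectrum. The eigenfunctions carry one continuous and one discrete label. They are Mellin--Barnes integrals of the bound states of an explicit system of lower rank. The Hamiltonians have purely absolutely continuous spectrum, and their inverses are bounded and given by special values of the kernel functions. For $A_3$ we also obtain two more conserved quantities, a Baxter equation and a quantum Wronskian relation.
\end{abstract}

\tableofcontents

\section{Introduction}

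An analytic difference operator (A$\Delta$O) that is formally symmetric does not by itself define a self-adjoint operator. Its eigenfunctions can be multiplied by periodic functions, and there is no general rule that selects the right ones. A kernel identity $H(v)\cS(v,w)=H(w)\cS(v,w)$ suggests such a rule: diagonalize the integral operator defined by $\cS$, and show that its eigenfunctions are complete and solve the difference equations.

We carry this out for two kernel functions that Razamat~\cite{Ra18} derived from his work with Zafrir on six-dimensional superconformal field theories~\cite{RZ18}. Let $G$ be the hyperbolic gamma function with parameters $a_+,a_->0$ (see Appendix~A), and put
\be
a=(a_++a_-)/2,\quad s_\de(x)=\sinh\frac{\pi x}{a_\de},\quad c_\de(x)=\cosh\frac{\pi x}{a_\de},\quad e_\de(x)=\exp\frac{\pi x}{a_\de},
\ee
where $\de=+,-$. A sign $\pm$ inside an argument stands for the product over both signs. The hyperbolic kernel functions are
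\be
\cS_2(v,w,z)=\prod_{j,l,m=1}^3G(v_j+w_l+z_m-ia/3),
\ee
\be
\cS_3(d;v,w)=\prod_{j,l=1}^4G(v_j+w_l-ia/2\pm d),
\ee
where the components of each vector add up to zero. The A$\Delta$Os are
\be
A_{2,\de}(\mu;x)=\frac{c_\de(x_2-x_3\pm\mu)}{s_\de(x_1-x_2)s_\de(x_1-x_3)}\,T_{\de,1}+\mathrm{cyclic},
\ee
\be
A_{3,\de}(x)=\frac{c_\de(x_2-x_3)c_\de(x_3-x_4)c_\de(x_4-x_2)}{s_\de(x_1-x_2)s_\de(x_1-x_3)s_\de(x_1-x_4)}\,T_{\de,1}+\mathrm{cyclic}.
\ee
Here $T_{\de,j}$ shifts $x$ by $ia_{-\de}\om_j$, and $\om_j$ is the orthogonal projection of the $j$th unit vector on the sum-zero hyperplane.

Ruijsenaars~\cite{Ru20} proved the kernel identities for these operators and stated two conjectures on their Hilbert space meaning (Conjectures~4.5 and~4.8 in his paper). They assert that there are expansions
\be\label{conj}
\cS_2=\int c_kJ_k(v)J_k(w)J_k(z)\,dk,\qquad \cS_3=\int c_k(d)J_k(v)J_k(w)\,dk,
\ee
over $\R^2$ and $\R^3$ respectively, with $c_k>0$, and with $c_k(d)\ne0$ for $|\im d|<a/2$. The $J_k$ should be meromorphic joint eigenfunctions of the A$\Delta$Os with positive eigenvalues, obey $J_k(-x)=\overline{J_k(\bar x)}$, and form the kernel of a unitary transform.

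The later work we know of concerns the elliptic regime. For instance, Nazzal, Nedelin and Razamat~\cite{NNR23} extract series expansions for the ground states from superconformal indices, and Kim, Kim and Wang~\cite{KKW26} study quantum curves for the six-dimensional theory behind the $A_2$ case. We are not aware of any result on the hyperbolic conjectures. In this regime the integral operators are not compact, and there is no nome in which to expand.

We prove both conjectures (Theorem~\ref{main} and Corollary~\ref{cor}). The proof also shows that the natural labels are not points of $\R^2$ or $\R^3$. They are pairs $(k,\nu)\in\R\times\N$, and~\eqref{conj} results from a relabeling. With $N=3$ or $4$, $n=N-1$, $r=N/(N-2)$ and $a_+a_-=1$, the eigenfunctions are
\begin{multline}\label{J}
J_{k,\nu}(x)=\sqrt{Nn}\int_{\R-i\si}d\rho\int_{E_n^+}dy\,W(y)\,\psi_{k,\nu}(y)\prod_{j=1}^N\prod_{l=1}^nG(x_j-y_l-\rho-ia)\\
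\times\exp\Big(2\pi iNk\rho+\frac{i\pi}2\big(x^2+ry^2-Nn\rho^2\big)\Big).
\end{multline}
Here $\si>0$ is small, and the chamber $E_n^+$ and weight $W$ are defined in Section~2. For each $k$, the $\psi_{k,\nu}$ are an orthonormal eigenbasis for an explicit $n$-particle Hamiltonian with compact resolvent, in which $k$ acts as a coupling constant. The elliptic conjectures of~\cite{Ru20} are not considered here.

The paper is organized as follows. Section~2 contains the main theorem and the basic estimates. It also shows that the dual relativistic Toda operator of~\cite{HR12} obeys the $A_3$ kernel identity. For $A_2$ this was observed in~\cite{Ru20}.

In Section~3 we use the Toda operator to lower the rank. A beta integral evaluation~\cite{Rai09} yields its complex powers, in the manner of the Bailey lemma of~\cite{SW06}. They commute with the integral operators, and their large time limit is a unitary map that exhibits the integral operators as direct integrals of Hilbert--Schmidt operators (Theorem~\ref{fib}). The kernel of this map is essentially one step of the Mellin--Barnes recursion of Kharchev, Lebedev and Semenov-Tian-Shansky~\cite{KLS02}. Schrader and Shapiro~\cite{SS18} proved that the full Toda transform is unitary, and beta integrals were used to prove unitarity in~\cite{DKM21}. We give a direct argument for the step we need. In the same section we invert the Hamiltonians, which gives completeness and positivity. Explicit inverses play a similar role for quantized mirror curves~\cite{KM16}.

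Section~4 proves that the integral operators commute. For $A_2$ we apply the familiar Casoratian argument with two incommensurate periods to the reduced problem. For $A_3$ the reduced problem still has two variables. We therefore derive a three-term equation in $d$ (Lemma~\ref{bax}), of the type known from the periodic Toda chain~\cite{PG92,KLS02}, and apply the Casoratian argument to operator-valued functions.

Section~5 constructs the eigenfunctions and completes the proof. Section~6 records a consequence for the Razamat--Zafrir duality and a link with affine Toda chains. Appendix~A lists the properties of $G$ that we use.

\section{The integral operators}

\subsection{Notation and main results}

After a rescaling we may assume $a_+a_-=1$. We write $x_{jl}=x_j-x_l$, $|x|=\sum|x_j|$ and $x^2=\sum x_j^2$. Adding a number to a vector means adding it to every component. For $m\ge2$ let $E_m$ be the sum-zero hyperplane in $\R^m$, with measure $dx=dx_1\cdots dx_{m-1}$, and let $E_m^+$ be the chamber $x_1>\dots>x_m$. We put
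\be
W(x)=\prod_{j<l}4s_+(x_{jl})s_-(x_{jl}),\qquad \cH_m=L^2(E_m^+,W(x)dx).
\ee
Functions on the chamber are extended symmetrically, and integrals against $W$ are over the chamber. Inner products are antilinear in the first argument.

Throughout, $(N,r)$ equals $(3,3)$ or $(4,2)$, and $n=N-1$. For vectors of any length we define
\be
b_{\de,j}(x)=\prod_{l\ne j}\frac{i}{2s_\de(x_{jl})},\qquad \chi_\de(x)=\prod_{j<l}\frac{s_\de(rx_{jl})}{s_\de(x_{jl})},
\ee
\be
B_\de=\sum_jb_{\de,j}(x)T_{\de,j},\qquad H_\de=\sum_j\chi_\de(x^{(j)})b_{\de,j}(x)T_{\de,j},
\ee
where $x^{(j)}$ is $x$ with $x_j$ omitted. The operator $B_\de$ is the dual Toda operator. For three and four variables, respectively, we have
\be\label{AH}
i^2A_{2,\de}(\mu)=H_\de+(2c_\de(2\mu)-1)B_\de,\qquad i^3A_{3,\de}=H_\de .
\ee
The factors $i^n$ amount to using $c_\de(x_{jl}-ia_\de/2)$ instead of $s_\de(x_{jl})$ in the denominators, as in the elliptic operators. They are needed for formal positivity, and we read the positivity statements of~\cite{Ru20} with these factors included.

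Next, let $\Pi(v,w;t)=\prod_{j,l}G(v_j-w_l+t)$, and put
\be
S(\al;v,w)=\prod_{j=1}^r\Pi(v,w;\al_j),\qquad (I(\al)f)(v)=\int S(\al;v,w)f(w)W(w)dw,
\ee
for $f\in\cH_N$ and $\al$ in
\be
\cP=\{\al\in\C^r\mid \textstyle\sum\al_j=-ia,\ \ \im\al_j>-a\}.
\ee
Then $S(\al;v,-w)$ equals $\cS_2(v,w,z)$ for $\al=z-ia/3$, and equals $\cS_3(d;v,w)$ for $\al=(d,-d)-ia/2$. We also write $I(z)$ and $I(d)$. Real $z$ and $d$ correspond to a subset $\cP_0$ of $\cP$, and for $N=4$ the set $\cP$ is the strip $|\im d|<a/2$. Two points $\al^\de\in\cP$ and two constants will be important:
\be
\al_j^\de=-\frac{ia}r+ia_\de\frac{r+1-2j}{2r},\qquad \kappa_\de=a_{-\de}\,r^{1-N/2}.
\ee
Finally, $\cT_R$ is the tube $\{x\in\C^N\mid\sum x_j=0,\ \im x_j>-R\}$.

\begin{theorem}\label{main}
The operators $I(\al)$, $\al\in\cP$, are bounded and commute. There are functions $J_{k,\nu}(x)$ of the form~\eqref{J}, defined for $\nu\in\N$ and almost all $k\in\R$, with the following properties.

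(i) The kernel $\overline{J_{k,\nu}(x)}$ defines a unitary map from $\cH_N$ onto $L^2(\R\times\N)$. It turns $I(\al)$ into multiplication by a function $q_\nu(k,\al)$ that is real-analytic in $k$ and holomorphic in $\al$.

(ii) $J_{k,\nu}$ is symmetric, holomorphic in $\cT_{2a/N}$, and meromorphic on the whole complex hyperplane. It satisfies $J_{k,\nu}(-x)=\overline{J_{k,\nu}(\bar x)}$.

(iii) For $\de=+,-$ we have
\be
B_\de J_{k,\nu}=e_\de(2k)J_{k,\nu},\qquad H_\de J_{k,\nu}=\lambda_{\de,\nu}(k)J_{k,\nu},
\ee
\be\label{lam}
\lambda_{\de,\nu}(k)=\kappa_\de/q_\nu(k,\al^\de)>r^{n(n-1)/2}e_\de(2k).
\ee

(iv) For $\al\in\cP$ and $v,w\in E_N$ we have the absolutely convergent expansion
\be\label{exp}
S(\al;v,-w)=\sum_{\nu}\int_\R q_\nu(k,\al)J_{k,\nu}(v)J_{k,\nu}(w)\,dk.
\ee

(v) If $N=3$, then $q_\nu(k,z)=c_{k,\nu}J_{k,\nu}(z)$ with $c_{k,\nu}>0$. If $N=4$, then for every $\nu$ and every $d$ with $|\im d|<a/2$, the function $k\mapsto q_\nu(k,d)$ has only isolated zeros.
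\end{theorem}

\begin{corollary}\label{cor}
Conjectures 4.5 and 4.8 of~\cite{Ru20} hold. The self-adjoint operator $\kappa_\de I(\al^\de)^{-1}$ that realizes $H_\de$ has purely absolutely continuous spectrum and a positive lower bound.
\end{corollary}

The corollary follows quickly from the theorem. Up to null sets, $\R\times\N$ and $E_N$ are isomorphic measure spaces, so we may relabel as in~\eqref{conj}. For each $d$ the coefficient $c_k(d)$ matters only almost everywhere, so by (v) it can be taken nonzero. (It cannot be both continuous in $d$ and zero-free, see the end of Section~5.) For $\mu\in\R\cup i\R$ we have $2c_\de(2\mu)-1\ge-3$, so \eqref{AH} and \eqref{lam} give positive eigenvalues. Finally, $\lambda_{\de,\nu}$ is real-analytic, is not constant by~\eqref{lam}, and is at least $\kappa_\de/\|I(\al^\de)\|$.

\subsection{Estimates and kernel identities}

From now on $h=ia_-$, and a missing subscript $\de$ means $\de=+$. Statements proved for $\de=+$ and all $a_->0$ also hold for $\de=-$.

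For $v\in\R^m$ and $w\in\R^{m'}$, let $D(\xi)=\#\{j\mid v_j\le\xi\}-\#\{l\mid w_l\le\xi\}$. Counting the intervals that contain $\xi$ gives
\be\label{en}
\sum_{j<l}|v_{jl}|+\sum_{j<l}|w_{jl}|-\sum_{j,l}|v_j-w_l|=-\int_\R D(\xi)\big(D(\xi)-m+m'\big)d\xi .
\ee
For $m'=m-1$ this is nonpositive. For $m'=m$ and ordered vectors it is at most $-\int|D|=-|v-w|$. Put $\varpi(x)=\exp(\pi a\sum_{j<l}|x_{jl}|)$, so that $W\le\varpi^2$. From \eqref{Gb} we get
\be\label{schur}
\varpi(v)|S(\al;v,w)|\varpi(w)\le C\exp(-\pi a|v-w|),\qquad v,w\in E_N^+,
\ee
locally uniformly on $\cP$. By Schur's test $I(\al)$ is bounded and holomorphic in $\al$, and $I(\al)^*=I(-\bar\al)$. For $N=4$ we may apply \eqref{en} to each factor $\Pi$ separately. Since $|x+\xi|\ge3|\xi|+|x|/8$ for $x\in E_4$ and $\xi\in\R$, this yields
\be\label{dec}
\|I(d)\|\le C\exp(-3\pi a|\re d|)
\ee
on closed substrips.

\begin{lemma}\label{kid}
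For $X=H_\de,B_\de$ we have $X(v)S(\al;v,w)=X(-w)S(\al;v,w)$. For $N=3$ this also equals $X(z)S(z-ia/3;v,w)$.
\end{lemma}
\begin{proof}
By \eqref{AH}, all of this is contained in Theorem~3.3 and Subsection~4.1 of~\cite{Ru20}, except for $X=B$ and $N=4$. In that case put $V_j=e(2v_j)$ and $Y_l=e(2w_l)$. Let $\se_p$ and $\mathsf h_p$ be the elementary and complete symmetric polynomials. Lagrange interpolation gives
\be\label{lag}
\sum_{j=1}^4\frac{V_j^p}{\prod_{l\ne j}2s(v_{jl})}=\begin{cases}\mathsf h_{p-2}(V),&p\ge2,\\0,&|p|\le1,\\-\mathsf h_{-p-2}(V^{-1}),&p\le-2.\end{cases}
\ee
By \eqref{Gade}, $T_j\cS_3$ is the product of a factor that is symmetric in $v,w$ and independent of $j$, and of
\[
V_j^4\prod_l\prod_{\ep=+,-}\big(1+ie(2\ep d)/V_jY_l\big)=V_j^{-4}\prod_l\prod_{\ep=+,-}\big(1-ie(2\ep d)V_jY_l\big).
\]
Hence $B(v)\cS_3$ is a symmetric factor times
\[
\se_1(V)^2+\se_1(Y)^2-\se_3(V)^2-\se_3(Y)^2+2ic(2d)\big(\se_1(V)\se_3(Y)+\se_3(V)\se_1(Y)\big),
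\]
which is symmetric as well.
\end{proof}

The function $b_jW=W(x^{(j)})\prod_{l\ne j}2is_-(x_{jl})$ is entire, and
\be\label{bW}
(b_jW)(x-h\om_j)=(b_jW)(-x).
\ee
For symmetric $f,g$ and $X=H,B$, a shift of contour in $E_N$ therefore gives
\be\label{tr}
\int(Xf)(x)g(-x)W(x)dx=\int f(x)(Xg)(-x)W(x)dx,
\ee
provided the integrands are holomorphic and decay in the region swept out.

We shall often consider \emph{chain integrals}. These are the kernels of finite products of integral operators with kernels $S$ or $M$ (see \eqref{M} below), evaluated at fixed end points. Their integrands decay exponentially, at a rate proportional to $a$. Two observations will be used repeatedly.

First, if $a_-$ is small enough, depending on the chain, then \eqref{tr} can be applied in each integration variable. Indeed, the shifts and the coefficients change the exponential rates only by $O(a_-)$, and in our applications no poles are crossed.

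Second, chain integrals are real-analytic in $a_-\in(0,\infty)$, with $a_+=1/a_-$. This is because \eqref{Gb} and \eqref{schur} hold locally uniformly for complex $a_-$ near the positive axis, with $\re a$ in place of $a$. Consequently, \emph{an identity between chain integrals need only be proved for small $a_-$.}

\section{Reduction of the rank}

\subsection{A conserved quantity}

For $m\ge2$ and $v,w\in E_m$ we put
\be\label{M}
M(t;v,w)=\Pi(v,w;t-ia)/G(mt-ia).
\ee
The beta integral in Appendix~A says that
\be\label{semi}
\int M(t;v,w)M(t';w,u)W(w)dw=M(t+t';v,u)
\ee
when $\im t,\im t'>0$ and $\im(t+t')<2a/m$. We also have
\be\label{BM}
B(v)M(t+h/m;v,w)=B(-w)M(t+h/m;v,w)=M(t;v,w).
\ee
Indeed, by \eqref{Gade} this reduces to the partial fraction identity
\[
\sum_j\frac{\prod_ls(v_j-y_l)}{\prod_{l\ne j}s(v_{jl})}=s\Big(\sum_j(v_j-y_j)\Big).
\]
For $0<\im t<a/m$ the function $\sm_{t,u}=M(t;\cdot,u)$ lies in $\cH_m$, since $\varpi(w)|\sm_{t,u}(w)|\le C\exp(-\pi(a-m\,\im t)|w|)$.

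\begin{lemma}\label{K}
The vectors $\sm_{t,u}$ span a dense subspace of $\cH_m$. There is a self-adjoint operator $K_m$ with $\exp(2\pi im\tau K_m)\sm_{t,u}=\sm_{t+\tau,u}$ for real $\tau$. For $f\in C_c^\infty(E_m^+)$ and $0<\im t<a/m$,
\be\label{Kf}
\exp(2\pi imtK_m)f=\int f(u)\,\sm_{t,u}\,W(u)du .
\ee
\end{lemma}
\begin{proof}
We first show that $M(i\si;v,w)W(w)\to\de(v-w)$ as $\si\downarrow0$, in the sense of distributions on $E_m^+\times E_m^+$. Near a point with $v\ne w$, at most $m-2$ factors of $\Pi$ become singular. They behave like $1/(v_j-w_l+i\si)$ with independent linear forms, so $\Pi$ has a limit. As $1/G(im\si-ia)=O(\si)$, the limit of $M$ is zero.

Near the diagonal, \eqref{Gres} shows that $MW$ equals
\[
2\pi m\si\prod_{j=1}^m\frac{i}{2\pi(v_j-w_j+i\si)}
\]
times a function that converges smoothly, with limit $1$ on the diagonal. The Fourier transform of the displayed function of $v-w$ is $\exp(-2\pi\si\sum_j(p_j-\min_lp_l))$, where $p_m=0$. It tends boundedly to $1$, which proves the claim.

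By \eqref{semi} we have
\be\label{gram}
\langle\sm_{t,v},\sm_{t',u}\rangle=M(t'-\bar t;v,u).
\ee
Let $F(t)$ be the right-hand side of \eqref{Kf}. Expanding $\|F(i\si)-f\|^2$ and using the claim, we find $F(i\si)\to f$. This gives density. By \eqref{gram}, real translations of $t$ define a strongly continuous unitary group, and Stone's theorem gives $K_m$. If $P$ is the spectral projection of $K_m$ for a bounded interval, then $\exp(-2\pi imtK_m)PF(t)$ is holomorphic and independent of $\re t$. It thus equals $Pf$, and \eqref{Kf} follows.
\end{proof}

\begin{lemma}\label{KI}
The unitary group generated by $K=K_N$ commutes with every $I(\al)$.
\end{lemma}
\begin{proof}
By holomorphy we may take $\al\in\cP_0$. Consider the chain integral $\Phi(t,t')=\langle\sm_{-\bar t,v},I(\al)\sm_{t',u}\rangle$, with $\im t,\im t'\in(0,1/N)$. For small $a_-$ we can move $B$ from one end of the chain to the other by \eqref{tr} and Lemma~\ref{kid}. With \eqref{BM} this gives $\Phi(t+h/N,t')=\Phi(t,t'+h/N)$. Thus $\tau\mapsto\Phi(t+\tau,t'-\tau)$ has period $h/N$. It is bounded on a period strip, because $\|\sm_{t,u}\|$ does not depend on $\re t$. Hence it is constant. For real $\tau$ this identity extends to all $a_-$, and then to all $t,t'$.
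\end{proof}

\subsection{The inverse of the Hamiltonian}

In this subsection and the next, a prime on $a,G,\Pi,M,W,B$ means that $(a_+,a_-)$ is replaced by $(a_+/r,a_-)$. By scale invariance, \eqref{semi}, \eqref{BM} and Lemma~\ref{K} hold for the primed objects, with the measure multiplied by $r^{(m-1)/2}$. From the definitions,
\be
W'=\chi W,\qquad H=\chi B' .
\ee
The relation $r=N/(N-2)$ is equivalent to $-ia/r=h/N-ia'$. Therefore \eqref{Gmul} and \eqref{Gres} give
\be\label{SM}
S(\al^+;v,w)=\Pi'(v,w;h/N-ia')=r^{1/2}a_-M'(h/N;v,w).
\ee
By \eqref{BM}, $M'(h/N)$ is formally the inverse of $B'$. The next lemma makes this precise.

\begin{lemma}\label{green}
For $\al\in\cP_0$ and $v,u\in E_N^+$,
\be\label{Gr}
\int\big(H_\de(v)S(\al;v,w)\big)S(\al^\de;w,u)W(w)dw=\kappa_\de S(\al;v,u).
\ee
\end{lemma}
\begin{proof}
The points $v+h\om_j$ lie in $\cT_{2a/N}$, where $S(\al;\cdot,w)$ is holomorphic. So the left-hand side is analytic in $a_-$, and we may take $\de=+$ and $a_-$ small. Let $f(w)=S(\al;v,-w)$. Since $a'=a/r+O(a_-)$, the function $f$ lies in $L^2(W')$, and the integrands below decay exponentially. By \eqref{SM} and the primed forms of \eqref{tr} and \eqref{BM}, the left-hand side is $r^{1/2}a_-$ times the limit as $\si\downarrow0$ of
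\[
\int(B'f)(-w)M'(i\si+h/N;w,u)W'(w)dw=\int f(-w)M'(i\si;w,u)W'(w)dw .
\]
By \eqref{Kf} the last integral tends to $r^{-n/2}f(-u)$ as a distribution in $u$.
\end{proof}

\subsection{The fibers}

For $x,y\in E_n$ and $u\in E_N$ we introduce
\be
\Lambda(\rho,y;u)=\exp\Big(\frac{i\pi}2\big(Nn\rho^2-ry^2-u^2\big)\Big)\Pi(y,u;\rho-ia),
\ee
\be
L(\al;t;x,y)=\prod_{j=1}^rG(\al_j-nt)\,\Pi(x,y;\al_j+t).
\ee
Let $I_k(\al)$ be the operator on $\cH_n$ with kernel
\be\label{Ik}
n\int_\R e^{-2\pi iNkt}L(\al;t;x,y)\,dt .
\ee

\begin{theorem}\label{fib}
There is a unitary map $U:\cH_N\to L^2(\R,n\,d\rho;\cH_n)$ such that $(U\sm_{t,u})(\rho,y)=\Lambda(\rho+t,y;u)$. Followed by the Fourier transform $\sqrt{Nn}\int d\rho\,e^{-2\pi iNk\rho}$, it turns $K$ into multiplication by $k$ and $I(\al)$ into $\int^\oplus I_k(\al)dk$.
\end{theorem}
\begin{proof}
\textbf{(Isometry)} For $R>0$ we write $v\in E_N^+$ as $(v_0,y+\rho-R)$, where $v_0=n(R-\rho)$ and $y\in E_n^+$. Then $dv=n\,d\rho\,dy$. We define an isometry by
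\be\label{VR}
(V_Rf)(\rho,y)=\zeta\Big(\frac{W(v)}{W(y)}\Big)^{1/2}\exp\Big(\frac{i\pi}2\big(N^2v_0^2/n-ry^2\big)\Big)f(v),
\ee
extended by zero, where $\zeta$ is a constant phase. As $R\to\infty$ with $\rho,y$ fixed, the square root is asymptotic to $\exp(\pi aNv_0)$. With $p=Nv_0/n-ia$ and $z=\rho+t$ we have
\[
M(t+R;v,u)=\Pi(y,u;z-ia)\prod_{l=1}^NG(p+z-u_l)\Big/G(p+Nz).
\]
By \eqref{Gas}, the factor after $\Pi$ is asymptotic to a constant phase times $\exp(-i\pi(np^2-Nnz^2+u^2)/2)$. For suitable $\zeta$ it follows that $V_R\sm_{t+R,u}\to\Lambda(\rho+t,y;u)$ pointwise.

To obtain a majorant, put $\si=\im t$ and $\xi=v+R=(\xi_0,\dots,\xi_n)$. By \eqref{Gas}, $\varpi(v)|M(t+R;v,u)|\le Ce^{\pi Q}$, where
\[
Q=a\sum_{j=0}^n(n-2j)\xi_j-N(a-\si)\sum_{j=0}^n|\xi_j|+(a-N\si)\sum_{j=0}^n\xi_j .
\]
A positive $\xi_j$ contributes $-2ja\xi_j$ to $Q$, and a negative one contributes $-2((N-j)a-N\si)|\xi_j|$. Hence $Q\le-c|y+\rho|$, with $c>0$ independent of $R$. So the convergence holds in norm, and
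\[
U=\text{s-}\lim_{R\to\infty}V_R\exp(2\pi iNRK)
\]
exists and is an isometry. It turns $\exp(2\pi iN\tau K)$ into the translation $\rho\to\rho+\tau$.

\textbf{(Intertwining)} Let $v$ and $w$ have coordinates $(\rho,x)$ and $(\rho-t,y)$. The factors of $S(\al;v,w)$ whose arguments stay bounded as $R\to\infty$ make up $L(\al;t;x,y)$. By \eqref{Gas}, the product of the others is asymptotic to
\[
\prod_{j=1}^r\exp\Big(-\frac{i\pi}2\big[(n-1/n)(v_0^2-w_0^2)+y^2-x^2+2N\al_j(v_0+w_0)\big]\Big).
\]
Since $r(n-1/n)=N^2/n$ and $\sum\al_j=-ia$, this cancels the factors coming from \eqref{VR}. Thus the kernel of $V_RI(\al)V_R^*$ tends pointwise to $L$. The bound \eqref{schur} supplies an integrable convolution majorant, so the operators converge strongly to the operator $I_\infty$ with kernel $L$. By Lemma~\ref{KI} we get $UI(\al)=I_\infty U$. The Fourier transform now gives \eqref{Ik}.

\textbf{(Surjectivity)} Fix a small $\si>0$. Given $w\in E_n$ and $\tau\in\R$, choose $u,t$ with $u-t=(w+\tau,0)-i\si$. Then $\Lambda(\rho+t,y;u)$ is a constant multiple of
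\be\label{vec}
\Omega(\rho,y)F(\rho-\tau+i\si)M(\rho-\tau+i\si;y,w),
\ee
where $\Omega$ does not depend on $w,\tau$, and
\[
|\Omega|=e^{-\pi n(a-\si)\rho}\prod_{l=1}^n|G(y_l+\rho+i\si-ia)|,\quad F(z)=e^{i\pi n^2z^2/2+\pi n(a-2\si)z}G(nz-ia).
\]
By \eqref{Gb}, $\Omega$ is bounded and zero-free, and $F$ decays exponentially at both ends of the strip $|\im z|\le\si$. The only pole of $F$ in this strip is a simple one at $0$. Therefore $\hat F(p)=\int_{\R+i\si}F(z)e^{2\pi ipz}dz$ is bounded and real-analytic on $\R$, and not identically zero.

Now integrate \eqref{vec} against $\phi(\tau-i\si)f(w)W(w)$, where $\phi$ is a translate of a Gaussian and $f\in C_c^\infty(E_n^+)$. By \eqref{Kf}, the range of $U$ contains
\[
\Omega\,\hat F(nK_n-P)(\phi\otimes f),\qquad P=(2\pi i)^{-1}d/d\rho .
\]
The operator $nK_n-P$ has no eigenvalues, so $\hat F(nK_n-P)$ is bounded with dense range. The same is true of multiplication by $\Omega$. Hence $U$ is onto.
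\end{proof}

We need a bound for $L$ on shifted contours. Let $0\le\si<a+\min_j\im\al_j$ and $X=\sum_{j,l}|x_j-y_l+t|$. Note that $X$ is a norm on the triples $(t,x,y)$, and that $X\ge n^2|t|$. For ordered $x,y$ and real $t$, \eqref{Gb} and \eqref{en} give
\begin{multline}\label{Lb}
\varpi(x)|L(\al;t-i\si;x,y)|\varpi(y)\\
\le C\exp\big(-\pi a(n|t|+|x-y+t|)-\pi r\si(X-n^2|t|)\big).
\end{multline}
Here $C$ grows at most like a power of the inverse distance to the poles. For $\si>0$ the right-hand side is at most $Ce^{-cX}$. Moving the contour in \eqref{Ik}, we see that $I_k(\al)$ is Hilbert--Schmidt, and holomorphic in $\al$ and in $k$ near the real axis. We also see that $\varpi\psi$ decays exponentially for every $\psi$ in its range.

Let $\|\cdot\|'$ be the norm of $\cH'=L^2(E_n^+,W'dx)$. Since $\chi\ge r^{n(n-1)/2}$ on $E_n$, the inclusion $\iota:\cH'\to\cH_n$ is bounded. It is injective and has dense range. By Lemma~\ref{K} there is a positive injective self-adjoint operator $\mathsf B$ on $\cH'$ such that $\mathsf B^{int/a_-}$ has kernel $r^{(n-1)/2}M'(t;x,y)$. We let $\mathsf H(k)$ be the self-adjoint operator on $\cH_n$ defined by the closed form
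\be\label{form}
e(2k)\|f\|'^2+e(-2k/n)\|\mathsf B^{1/2}f\|'^2 .
\ee
Formally, it is the $n$-particle A$\Delta$O
\be\label{red}
e(2k)\chi(x)+e(-2k/n)H(x).
\ee

\begin{proposition}\label{inv}
We have $I_k(\al^+)=\kappa_+\mathsf H(k)^{-1}$. In particular, $I_k(\al^+)$ is positive and injective, and $\mathsf H(k)$ has compact resolvent. Its eigenvalues exceed $r^{n(n-1)/2}e(2k)$.
\end{proposition}
\begin{proof}
Put $z=n(t+h/N)$. By \eqref{Gmul} and \eqref{Gade},
\[
L(\al^+;t;x,y)=G'(h-z-ia')G'(z-ia')M'(z/n;x,y)=\frac{M'(z/n;x,y)}{2c_-(z-h/2)}.
\]
On the line $\im z=na_-/N$ we have $\im z/n<2a'/n$. Hence, by \eqref{semi} and \eqref{Kf}, the matrix elements of $M'(z/n)$ between test functions are given by the spectral theorem for $\mathsf B$. For $\beta>0$, integration over this line gives
\[
\int\frac{\beta^{iz/a_-}}{2c_-(z-h/2)}\,dz=\frac{a_-}{1+\beta}.
\]
Inserting this in \eqref{Ik}, and using $\iota^*f=f/\chi$, we obtain
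\[
I_k(\al^+)=\kappa_+e(-2k)\,\iota\big(1+e(-2Nk/n)\mathsf B\big)^{-1}\iota^* .
\]
This is $\kappa_+$ times the inverse of the operator defined by \eqref{form}. The bound on the eigenvalues can be read off from \eqref{form}.
\end{proof}

\section{Commutativity}

The kernel of $[I(\al),I(\tilde\al)]$ is continuous in $a_-$. In proving that it vanishes we may therefore assume that $a_+/a_-$ is irrational. In that case a function that is meromorphic in $|\im\xi|<a/2$, and has there the two periods $ia_+/2$ and $ia_-/2$, is constant. Indeed, the smaller period extends it to $\C$, where the other period persists.

\subsection{The $A_2$ case}

\begin{proposition}
For $N=3$ the operators $I(\al)$ commute.
\end{proposition}
\begin{proof}
Let $z\in E_3$ have distinct components. The operator $Z_\de(z)=H_\de(z)I(z)$ is a linear combination of the bounded operators $I(z+ia_{-\de}\om_j)$, and $Z_\de(z)^*=Z_\de(-z)$. Lemmas~\ref{kid} and~\ref{green} give $Z_\de(z)I(\al^\de)=\kappa_\de I(z)$. Taking adjoints gives the same equation with the factors reversed. It follows that $I(\al^\de)$ commutes with $I(z)$, and then with all $I(\al)$ by holomorphy. By continuity in $k$ these relations hold in every fiber.

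By Proposition~\ref{inv}, $\cH_2$ is therefore the direct sum of the joint eigenspaces $\cV$ of $I_k(\al^+)$ and $I_k(\al^-)$. They are finite-dimensional and invariant under all $I_k(\al)$. It suffices to prove $\dim\cV=1$. Let $\kappa_\de/\lambda_\de$ be the eigenvalues on $\cV$, and write $x=(\xi,-\xi)$, $y=(\eta,-\eta)$. The functions $\phi=I_k(z)\psi$ with $\psi\in\cV$ and $z$ as above span $\cV$, since by holomorphy their span contains $I_k(\al^+)\cV$.

We first estimate $\phi$. In \eqref{Lb} we now have $X\ge2(|\xi|+|\eta|+|t|)$. For $\si<2a/3$, \eqref{Gb} thus gives
\[
|L(z;t-i\si;x,y)|\le C\exp\big(-\pi(2a+6\si)(|\xi|+|\eta|)-\pi(4a-6\si)|t|\big).
\]
Hence all elements of $\cV$ are $O(e^{-(6\pi a-\ep)|\xi|})$ on $\R$, for every $\ep>0$.

Next replace $\xi$ by $\xi+i\theta$ and $t$ by $t+i\theta/3$, where $0\le\theta<a$. No poles are met, and $|L|\le Ce^{\pi Q_\theta}$ with
\[
Q_\theta=-(2a+4\theta)|t|-2(a-4\theta)\max(|\xi+t|,|\eta|)-2(a+2\theta)\max(|\xi-t|,|\eta|).
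\]
This is affine in $\theta$, with $Q_0\le-2a(|t|+|\eta|)$ and $Q_a\le6a|\xi|$. So the even function $\phi$ is holomorphic for $|\im\xi|<a$, and $\phi(\xi+i\theta)=O(e^{6\pi\theta|\xi|})$.

We now take the limit of Theorem~\ref{fib} in the identity $H(v)S=H(z)S$. Conjugate $H(v)$ by $\exp(3\pi av_0+9i\pi v_0^2/4-3i\pi x^2/2)$, cf.~\eqref{VR}, and let $v_0\to\infty$. The coefficient of the term that raises $v_0$ is asymptotic to $-e(-3v_0)\chi(x)$, and the conjugation multiplies it by $-e(3v_0)$. The other two coefficients are asymptotic to $-ie(3v_0/2+3x_j)b_j(x)$, and are multiplied by $ie(-3v_0/2-3x_j)$. Consequently,
\[
\chi(x)L(z;t-h/3;x,y)+B(x)L(z;t+h/6;x,y)=H(z)L(z;t;x,y).
\]
The estimates above allow us to take the Fourier transform in $t$ and to integrate against $\psi$. Since $H(z)I_k(z)\psi=\lambda_+I_k(z)\psi$, the result is
\be\label{tz}
e(2k)(2c(4\xi)+1)\phi(\xi)+\frac{ie(-k)}{2s(2\xi)}\big(\phi(\xi+h/2)-\phi(\xi-h/2)\big)=\lambda_+\phi(\xi).
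\ee

For $\phi_1,\phi_2\in\cV$, this equation shows that $\phi_1(\xi+h/2)\phi_2(\xi)-\phi_2(\xi+h/2)\phi_1(\xi)$ is $h/2$-antiperiodic. It is entire and exponentially bounded, hence a Laurent polynomial in $e_-(2\xi)$. It tends to zero at both ends of $\R$, because $a_-<2a$. So it vanishes, and $\phi_1/\phi_2$ has period $ia_-/2$. The same argument for $\de=-$ gives the period $ia_+/2$. Hence $\dim\cV=1$.
\end{proof}

\subsection{The $A_3$ case}

We begin by defining a family of second order A$\Delta$Os. For $u\in\C$ put
\be
\Theta(x_1,x_2;y,\tilde y)=(u+1-2p^2)\big(u^2-up(Y+\tilde Y)+Y\tilde Y+p^2-1\big),
\ee
where $p=c(x_{12})$, $Y=c(2y-x_1-x_2)$ and $\tilde Y=c(2\tilde y-x_1-x_2)$. This function is even, translation invariant, and symmetric in each pair of arguments. Moreover,
\be\label{diag}
\Theta(x_1,x_2;x_3,x_3)=\prod_{1\le j<l\le3}\big(u-c(2x_{jl})\big).
\ee
For $\{j,l,m,m'\}=\{1,2,3,4\}$ we set $\Theta_{jl}=\Theta(x_m,x_{m'};x_l,x_j+h)$ and $\Theta_{jj}=\Theta(x_m,x_{m'};x_l,x_l)$, and we define
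\be
\sT(u)=\sum_{j,l=1}^4t_{jl}(x)T_jT_l,\qquad t_{jl}(x)=\Theta_{jl}\,b_j(x)b_l(x+h\om_j).
\ee

We have $\chi(x_1,x_2,y)=4p(p+Y)$. Call this $\chi_1$, and let $\chi_2=4p(p+\tilde Y)$. As a cubic polynomial in $u$, $\Theta$ is monic, its $u^2$-coefficient is $1-(\chi_1+\chi_2)/4$, and its value at $-1$ is $-\chi_1\chi_2/8$. Therefore
\be\label{Tu}
\sT(u)=(u+1)\big(u^2B^2-u(HB+BH)/4+\mathsf D\big)-H^2/8,
\ee
with an A$\Delta$O $\mathsf D$ that does not depend on $u$.

By \eqref{bW} and the symmetries of $\Theta$, we have $(t_{jl}W)(x-h\om_j-h\om_l)=(t_{lj}W)(-x)$. The only denominators in $t_{jl}W$ occur in ratios $s_-(x_{jm})/s_+(x_{jm}+h)$, and these are regular at $x_{jm}=-h$. Hence \eqref{tr} holds for $X=\sT(u)$ when $a_-$ is small.

\begin{lemma}\label{bax}
Let $g$ lie in the span $\mathcal G$ of $c(4\xi),e(2\xi),e(-2\xi),1$, and put $f(\xi)=g(\xi\pm d)$. Let $\sum x_j=0$, $\xi_j=x_j-h/4$ and $u=c(4d)$. Then
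\begin{multline}\label{poly}
\sum_{j,l}t_{jl}(x)f(\xi_j)f(\xi_l+\de_{jl}h)\\
=-\frac{c(2d)}{4s(2d)}\Big(s(4d+h)\prod_jg(\xi_j+d)+s(4d-h)\prod_jg(\xi_j-d)\Big).
\end{multline}
Consequently, with $\sT$ acting on $v$,
\be\label{TQ}
\sT(c(4d))\cS_3(d)=-\frac{c(2d)}{4s(2d)}\Big(s(4d+h)\cS_3(d+h/2)+s(4d-h)\cS_3(d-h/2)\Big).
\ee
Moreover, Lemma~\ref{kid} holds for $X=\mathsf D$ and for all $X=\sT(u)$.
\end{lemma}
\begin{proof}
We take $x$ and $d$ generic. The difference $\Phi$ of the two sides of \eqref{poly} is a quartic form on the four-dimensional space $\mathcal G$, and it is even in $d$. A generic $g\in\mathcal G$ is a multiple of $\prod_{m=1}^4s(\xi-y_m)$ with $\sum y_m=0$. Consider the linear forms $\ell_j^+=g(\xi_j+d)$ and $\ell_j^-=g(\xi_j-d)$. We verify $\Phi=0$ in two special cases.

\textbf{($\ell_1^+=\ell_2^+=\ell_3^+=0$)} The fourth zero of $g$ is $\xi_4+h-3d$. Only the term $j=l=4$ survives on the left, and only the second term on the right. We have
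\[
g(\xi_4+d)g(\xi_4+h+d)=s(4d-h)s(4d)\prod_{m\le3}s(x_{4m})s(x_{4m}+h),
\]
\[
\prod_{j\le3}g(\xi_j-d)=\tfrac18\,s(2d)^2\,\Theta_{44}\,g(\xi_4+h-d),
\]
where we used \eqref{diag}. Since $t_{44}=-\Theta_{44}/\big(64\prod_{m\le3}s(x_{4m})s(x_{4m}+h)\big)$, the two sides agree.

\textbf{($\ell_1^+=\ell_2^-=0$)} The right-hand side vanishes, and only $j,l\in\{3,4\}$ contribute on the left. Put $Y(x)=c(2x-x_1-x_2)$, $P=c(4d+x_{12})$ and $Q=c(4d-x_{12})$. Then
\[
f(x-h/4)=s(x-x_1)s(x-x_2)(Y(x)-P)\,\phi(x),
\]
where $\phi$ comes from the other two zeros of $g$. These add up to $\xi_3+\xi_4+h$, so that $\phi(x_3+h)=\phi(x_4)$ and $\phi(x_4+h)=\phi(x_3)$. The second factor of $\Theta$ equals $[(Y-P)(\tilde Y-Q)+(Y-Q)(\tilde Y-P)]/2$. It follows that the two terms with $j=4$ add up to
\[
\frac{Y(x_4+h)-Y(x_3)}{s(x_{43})s(x_{43}+h)}=\frac{2s(x_3+x_4+h-x_1-x_2)}{s(x_{43})}
\]
times a factor symmetric in $x_3,x_4$, namely a constant multiple of $(u+1-2p^2)(P-Q)\prod_{l=3,4}(Y(x_l)-P)\phi(x_l)$. This cancels against the two terms with $j=3$.

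By symmetry, the restriction of $\Phi$ to $\ell_1^+=0$ equals $\ell_2^-\ell_3^-\ell_4^-$ times a linear form. By the first case this form vanishes on three independent vectors, so it is zero. Thus $\ell_1^+$ divides $\Phi$. So do all eight forms $\ell_j^+,\ell_j^-$, and hence $\Phi=0$.

To get \eqref{TQ}, take $x=v$ and $g(\xi)=\prod_m2c(\xi+w_m-ia_+/4)$, multiply by $\prod_{j,m}G(v_j+w_m-ia/2-h/2\pm d)$, and use \eqref{Gade}. The right-hand side of \eqref{TQ} is symmetric in $v$ and $w$. By \eqref{Tu} and Lemma~\ref{kid}, the same is then true of $\mathsf D\cS_3$.
\end{proof}

\begin{proposition}
For $N=4$ the operators $I(d)$ commute.
\end{proposition}
\begin{proof}
Let $Y$ be a finite product of operators $I(d_j)$ with real $d_j$. We claim that
\be\label{sand}
I(d+ia_\de/4)\,Y\,I(d-ia_\de/4)=I(d-ia_\de/4)\,Y\,I(d+ia_\de/4),\qquad d\in\R .
\ee
Since $a_\de/4<a/2$, this is an identity between chain integrals for all parameter values. It therefore suffices to treat $\de=-$ and small $a_-$.

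Put $F(d,d')=I(d)YI(d')$. In the kernel of $F(d,d)$ we move $\sT(c(4d))$ from one end of the chain to the other, and apply \eqref{TQ} at both ends. This gives
\begin{multline*}
s(4d+h)F(d+h/2,d)+s(4d-h)F(d-h/2,d)\\=s(4d+h)F(d,d+h/2)+s(4d-h)F(d,d-h/2).
\end{multline*}
In other words, $s(4d)[F(d+h/4,d-h/4)-F(d-h/4,d+h/4)]$ has period $h/2$. By \eqref{dec} it tends to zero at both ends of a period strip. So it vanishes, which proves \eqref{sand}.

Let $\mathcal A$ be the $C^*$-algebra generated by the self-adjoint operators $I(d)$, $d\in\R$. By holomorphy it contains all $I(d)$. Let $\pi$ be an irreducible representation of $\mathcal A$. As $\pi(\mathcal A)$ is strongly dense in the algebra of all bounded operators, the image of \eqref{sand} holds with $\pi(Y)$ replaced by any rank one operator. Any two matrix elements $q_1,q_2$ of $\pi(I(d))$ thus satisfy
\[
q_1(d+ia_\de/4)q_2(d-ia_\de/4)=q_1(d-ia_\de/4)q_2(d+ia_\de/4).
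\]
If $q_2\ne0$, then $q_1/q_2$ has both periods $ia_\de/2$ and is constant. So all $\pi(I(d))$ are multiples of one operator. Since irreducible representations separate points, $\mathcal A$ is commutative.
\end{proof}

\section{The eigenfunctions}

\subsection{Construction and expansions}

By \eqref{form} and Proposition~\ref{inv}, the operators $\mathsf H(k)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. Such a family has an orthonormal eigenbasis $\psi_{k,\nu}$ and eigenvalues $\lambda_{+,\nu}(k)$ that are real-analytic on all of $\R$; see~\cite[Theorem~VII.3.9, Remark~VII.4.22]{Ka}.

Indices with the same eigenvalue function form finite blocks. On each block, the real and imaginary parts of the $I_k(\al)$ act as commuting analytic Hermitian matrices. Applying the same theorem to these matrices finitely often, we can arrange that
\be
I_k(\al)\psi_{k,\nu}=q_\nu(k,\al)\psi_{k,\nu},\qquad \al\in\cP .
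\ee
Proposition~\ref{inv} and its counterpart for $\de=-$ give the inequality in \eqref{lam}.

We define $J=J_{k,\nu}$ by \eqref{J}. Recall that $\varpi\psi_{k,\nu}$ decays exponentially. By \eqref{en}, the exponent in the bound for $\varpi(x)\varpi(y)|\Pi(x,y;-\rho-ia)|$ is nonpositive, up to terms $O(\si)(|x|+|y|+|\rho|)$. Up to such terms it is also at most $-\pi aNn|\rho|+C(|x|+|y|)$. We take a convex combination of the two bounds, with a small weight on the second. This shows that \eqref{J} converges for small $\si$, and that for every $\ep>0$
\be\label{Jb}
\varpi(\re x)|J_{k,\nu}(x)|\le Ce^{\ep|x|}.
\ee
Here $\im x$ and $\im k$ are small (depending on $\ep$), and $\re k$ is bounded. In this region $J$ is holomorphic in $(k,x)$.

\textbf{(Unitarity)} If $g\in\cH_N$ has bounded $K$-spectrum, then $(e^{-2\pi N\si K}g)(x)=\langle\sm_{i\si,x},g\rangle$ by \eqref{Kf}. Evaluating the inner product by Theorem~\ref{fib}, we find that the vector with fiber components $\phi(k)\psi_{k,\nu}$ is $\int\phi(k)J_{k,\nu}dk$, for bounded $\phi$ with compact support. This proves (i). By \eqref{Jb} and continuity, it also gives the pointwise equations
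\be\label{SJ}
\int S(\al;v,w)J(w)W(w)dw=q_\nu(k,\al)J(v),
\ee
\be\label{MJ}
\int M(t;v,w)J(w)W(w)dw=e^{2\pi iNtk}J(v),\qquad 0<\im t<a/N .
\ee
Since $q_\nu(k,\al^+)\ne0$, there is an $\al\in\cP_0$ with $q_\nu(k,\al)\ne0$. With this $\al$, \eqref{SJ} extends $J$ holomorphically to $\cT_{2a/N}$.

\textbf{(Difference equations)} Integrating \eqref{Gr} against $J(u)W(u)$ gives $q_\nu(k,\al^\de)H_\de J=\kappa_\de J$. If $a_-<a$, then \eqref{BM} and \eqref{MJ} give $BJ=e(2k)J$. For any $a_-$, the validity of the latter equation for all $k,\nu$ is equivalent to
\[
B(v)\big(I(\al)e^{-K^2}\sm_{t,u}\big)(v)=\big(I(\al)e(2K)e^{-K^2}\sm_{t,u}\big)(v)
\]
for all $\al\in\cP_0$, $t$, $u$ and $v\in E_N^+$. This follows from (i), \eqref{SJ} and the density statement of Lemma~\ref{K}. Both sides are chain integrals containing $M(t+\tau)$, integrated against a Gaussian in $\tau$. They are therefore analytic in $a_-$, and (iii) follows for all parameter values.

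\textbf{(Expansions)} Fix $\al\in\cP$. Let $\Sigma_j$ be the set of $(k,\nu)$ with $2^{-j-1}<|q_\nu(k,\al)|/\|I(\al)\|\le2^{-j}$. A unit vector $f$ whose transform is supported in $\Sigma_j$ equals $I(\al)g$ with $\|g\|\le C2^j$. Hence each derivative of $f$ is $O(2^j)$ on compact sets. On the other hand, $f\prod_{l<m}x_{lm}$ is $O(1)$ in $L^2_{\rm loc}$.

By Sobolev interpolation, each derivative of this product is locally $O(2^{j/4})$. Division by $\prod x_{lm}$ costs finitely many derivatives, so $f$ itself is locally $O(2^{j/4})$. Taking the supremum over $f$, we find that the integral of $|J_{k,\nu}(v)|^2$ over $\Sigma_j$ is $O(2^{j/2})$, locally uniformly in $v$. Therefore $\sum_\nu\int q_\nu J_{k,\nu}(v)\overline{J_{k,\nu}(w)}dk$ converges absolutely, and its sum over the sets $\Sigma_j$ converges locally uniformly. It is a continuous kernel for $I(\al)$, so it equals $S(\al;v,w)$.

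\textbf{(Reality)} The antiunitary involution $f(x)\mapsto\overline{f(-x)}$ sends $\sm_{t,u}$ to $\sm_{-\bar t,-u}$, so it commutes with $K$. It conjugates $I(\al)$ into $I(\al)^*$. For almost all $k$ it therefore induces an antiunitary involution on each finite block of indices with the same function $q_\nu$. In each block we choose, measurably in $k$, an orthonormal basis of fixed vectors. After this change of basis we have $J(-x)=\overline{J(\bar x)}$, and (iv) follows.

For $N=3$, the left-hand side of \eqref{SJ} is symmetric in $v$ and $z$. Hence $q_\nu(k,z)=c_{k,\nu}J(z)$. The constant is nonzero, and it is real because $q_\nu(k,-z)=\overline{q_\nu(k,z)}$ for real $z$. Changing the sign of $J$ if necessary, we get $c_{k,\nu}>0$.

It remains to prove global meromorphy, and (v) for $N=4$. Neither is affected by the last change of basis, so we return to the basis that is analytic in $k$. By (i), $J_{k,\nu}$ can vanish identically in $x$ only at isolated points $k_0$. Near such a point we divide it by a power of $k-k_0$. We may thus assume $J\ne0$ for every $k$. We also assume $a_-\le a_+$ from now on.

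\subsection{Meromorphic continuation}

\begin{lemma}\label{step}
Let $N=4$ and $q(d)=q_\nu(k,d)$. For some $\ep>0$, $J$ is meromorphic in $\cT_{a/2+\ep}$ and $q$ is meromorphic for $|\im d|<a/2+\ep$. In this strip $q$ is continuous in $k$, grows at most exponentially, and has at most simple poles at $ia/2$ and $-ia/2$. We have $\sT(u)J=\tau(u)J$, where $\tau$ is a cubic polynomial with $\tau(-1)=-\lambda_{+,\nu}(k)^2/8$, and
\be\label{B}
s(4d+h)q(d+h/2)+s(4d-h)q(d-h/2)=-\frac{4s(2d)}{c(2d)}\,\tau(c(4d))\,q(d).
\ee
\end{lemma}
\begin{proof}
Write \eqref{SJ} as an integral over $E_4$. In each $w_l$, the lowest poles of $S$ are the eight points $p=v_j+d+ia/2$ and $p=v_j-d+ia/2$. We multiply and divide the integrand by $\prod_{l,p}(w_l-p)$, and expand the reciprocal in partial fractions. This produces terms $1/\prod_l(w_l-p_l)$, with coefficients rational in $(v,d)$. Since $\sum w_l=0$,
\[
\prod_{l=1}^4\frac1{w_l-p_l}=-\frac1{p_1+p_2+p_3+p_4}\sum_{j=1}^4\prod_{l\ne j}\frac1{w_l-p_l}.
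\]
In the $j$th term we move the contour to $\im w_l=-\ep$ for $l\ne j$, and $\im w_j=3\ep$. For small $\ep$ this is allowed by \eqref{Jb}. The result continues $q(d)J(v)$ meromorphically to the region where all $\im p>-\ep$. Apart from $d=0$, where $q$ is regular, the only denominators that are independent of $v$ and vanish in this region are $2ia+4d$ and $2ia-4d$. This proves the statements on continuation, poles and growth.

If $a_-<a_+$, we can integrate \eqref{TQ} against $J(-w)W(w)$ for real $v$ and $d$. This gives the remaining statements, with $\tau(-1)$ determined by \eqref{Tu}. If $a_-=a_+$, we keep $J$ and $W$ fixed and vary $a_-$ in the kernel only. The continuation just described is then jointly meromorphic in $(a_-,d,v)$, and $a_-=1$ is not a polar hypersurface. The integrated form of \eqref{TQ} holds for $a_-<1$, and hence for $a_-=1$.
\end{proof}

\begin{proposition}
The functions $J_{k,\nu}$ are meromorphic on the whole complex hyperplane.
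\end{proposition}
\begin{proof}
We use the tube theorem for meromorphic functions: a function meromorphic in a connected tube extends meromorphically to its convex hull. It follows from Bochner's theorem, since meromorphic functions extend to the envelope of holomorphy~\cite{JP}. We write $J_j=T_jJ$ and $J_{jl}=T_jT_lJ$.

Let $N=3$, and suppose that $J$ is meromorphic in $\cT_R$ with $R\ge2a/3$. The equations for $B$ and $H$ express $J_1$ in terms of $J$ and $J_3$. This extends $J$ to a convex tube that overlaps $\cT_R$, and whose base has the point $(2R+a_-/3,-R,-R-a_-/3)$ in its closure. By symmetry and the tube theorem, $J$ is meromorphic in $\cT_{R+a_-/6}$. We now iterate.

Let $N=4$, and suppose that $J$ is meromorphic in $\cT_R$ with $R>a_-/2$. By Lemma~\ref{step} there is such an $R$. We claim that in $\cT_{R-a_-/2}$, the six functions $J_{jl}$ with $j,l\le3$ are combinations of $J$, the $J_m$ and the $J_{m4}$, with globally meromorphic coefficients. We have the equations for $B$ and $H$ at the points $x+h\om_j$, $j\le3$, and the equations for $\sT(u)$ at $x$. It suffices to show that the associated homogeneous linear system in the six unknowns has only the zero solution.

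The two equations $\sum_{l\le3}b_lF_l=\sum_{l\le3}\chi(x^{(l)})b_lF_l=0$ are independent. They are solved by $F_l=c(4x_l)-c(4x_4)$. This follows from \eqref{lag}, since with $V_l=e(2x_l)$ we have $\chi(x^{(l)})=\se_1\se_3-\se_1V_l^{-1}-\se_3V_l$. Evaluate this solution at $x+h\om_j$ and use $J_{jl}=J_{lj}$. We find that a solution of the first six equations is a multiple of $f(\xi_j)f(\xi_l+\de_{jl}h)$, where $f(\xi)=s(2\xi\pm2\xi_4)$. Now apply \eqref{poly} with $g(\xi)=s(2\xi)$ and $d=\xi_4$. On its right-hand side the second term vanishes and the first does not. So the equation for $\sT(c(4\xi_4))$ forces the multiple to be zero, which proves the claim.

The resulting formula for $J_{11}$ is meromorphic for $\im x_j>-R+a_-/2$ ($j\le3$) and $\im x_4>-R+a_-/4$. It extends $J$ to a convex tube that overlaps $\cT_R$, and whose base has $(3R+a_-/4,-R,-R,-R-a_-/4)$ in its closure. As before, $J$ is then meromorphic in $\cT_{R+a_-/12}$, and we iterate.
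\end{proof}

\subsection{The $A_3$ coefficients}

Let $N=4$ and $\tilde a=(a_+-a_-)/4$. The function $q(d)$ is even and real on $\R$, and $q(ia_+/4)=a_-/2\lambda_{+,\nu}(k)$. By \eqref{B} it extends meromorphically to $\C$. The following quantum Wronskian relation has a right-hand side that depends on neither $k$ nor $\nu$.

\begin{proposition}\label{wr}
We have
\be\label{W}
q(d+ia/2)q(d-ia/2)-q(d+i\tilde a)q(d-i\tilde a)=\frac1{4s_+(4d)s_-(4d)} .
\ee
\end{proposition}
\begin{proof}
Let $w(d)$ be $s(4d)$ times the left-hand side. The coefficients of \eqref{B} have period $ia_+/2$, so $q(d+ia_+/4)$ and $q(d-ia_+/4)$ solve the same equation. The odd function $w$ is their Casoratian, and so it has period $h/2$.

Use Lemma~\ref{step}, and \eqref{B} at the point $d+i\tilde a$. They show that in the strip $0\le\im d<a_-/2$, the only singularity of $s(4d)q(d+ia/2)$ is a simple pole at $h/4$. Its residue is $(2a_+/\pi)\tau(-1)q(ia_+/4)$. Modulo the period, $w$ therefore has at most simple poles at $0$ and $h/4$, and the residue at $h/4$ is $-a_-/16\pi$.

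Since $w$ grows at most exponentially, it is a rational function of $e_-(4d)$. By \eqref{dec} and the three lines theorem, $q(d+ia/2)=O(e^{-(3\pi a-\ep)|d|})$ for large real $d$ and all $\ep>0$. Hence $w$ tends to zero at both ends of $\R$. These facts force $w=1/4s_-(4d)$.
\end{proof}

\begin{proposition}
For every $\nu$ and every $d$ with $|\im d|<a/2$, the function $k\mapsto q_\nu(k,d)$ does not vanish identically.
\end{proposition}
\begin{proof}
We let $k\to+\infty$. By the previous proof, the function
\[
F_k(d)=(d-ia/2)\,e^{8\pi k(a/2+id)}q_\nu(k,d)
\]
is holomorphic in the strip $0<\im d<a/2+a_-/4$. We claim that $\varphi_k=k^{-1}\log|F_k|$ tends to zero there, locally uniformly.

Below the line $\ell=\{\im d=a/2\}$, put $\theta=a/2-\im d$. Using \eqref{Lb} with $\si=\max(0,\theta-1/k)$ and Schur's test, we get
\be\label{Fb}
|F_k(d)|\le C(k+1/\theta)^p
\ee
for some $p$, when $\re d$ is bounded. By \eqref{form}, $e(-2k)\lambda_{+,\nu}(k)$ is nonincreasing, so $|F_k(ia_+/4)|$ is bounded below. The compactness theorem for subharmonic functions and the maximum principle now show that $\varphi_k\to0$ in $L^1_{\rm loc}$ below $\ell$. In particular, the claim holds near any point below $\ell$ that has a neighborhood in which $F_k$ is zero-free for large $k$.

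For $|\im d|<a_-/2$, the second product in \eqref{W} tends to zero, by \eqref{Lb}. For $-a_-/4<\im d<a_-/2$, the function $s_+(4d)s_-(4d)q(d+ia/2)/d$ is holomorphic. Hence, for large $k$, $F_k$ has no zeros in a given compact subset of $\tilde a<\im d<a/2+a_-/4$. This proves the claim for $\tilde a<\im d<a/2$. If $d^*$ is the mirror image of $d$ in $\ell$, then \eqref{W} also gives $\varphi_k(d)+\varphi_k(d^*)\to0$ within distance $a_-/4$ of $\ell$. This proves the claim above $\ell$.

Now take a small disc centered on $\ell$. The harmonic function $\varphi_k(d)-\varphi_k(d^*)=2\varphi_k(d)+o(1)$ vanishes on $\ell$. In the lower half disc it is thus the Poisson integral of its values on the lower arc. By \eqref{Fb} the positive part of these values tends to zero in $L^1$, and we know that the integral tends to zero at interior points. So the values tend to zero in $L^1$ with weight $\theta$. It follows that $\varphi_k\to0$ uniformly near the center.

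Finally, let $0<\im d\le\tilde a$, and suppose that the claim holds near $d+h/2$. By \eqref{Lb}, the first term of \eqref{B} is then exponentially larger than the second. As $c(2d)\ne0$, $q$ has no zeros near $d$ for large $k$. The claim follows by induction, and with it the proposition for nonreal $d$.

For real $d$, put $g(d)=s(4d+h)q(d+h/2)$. The left-hand side of \eqref{B} is $g(d)-g(-d)$. By the claim, on bounded intervals $g$ is zero-free for large $k$, and $g'/g=-8\pi ik+o(k)$. Hence
\be\label{osc}
g(d)/g(-d)=\exp\big(-16\pi ikd+o(k)\big),
\ee
with an exponent that is continuous in $k$. For $d\ne0$ this cannot equal $1$ for all large $k$, so $q_\nu(\cdot,d)\ne0$. Differentiating \eqref{B} at $0$ and using $g'(0)\ne0$ settles the case $d=0$.
\end{proof}

Since $q_\nu$ is real-analytic in $k$, this completes the proof of Theorem~\ref{main}.

The exponent in \eqref{osc} is purely imaginary, because $|g(d)|=|g(-d)|$. So the left-hand side of \eqref{B} has more and more zeros in $[1,2]$ as $k$ grows, whereas $\tau(c(4d))$ has at most three. Thus $q_\nu(k,\cdot)$ does have real zeros for all large $k$, and the exceptional points in (v) cannot be avoided.

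\section{Further developments}

Razamat and Zafrir~\cite{RZ18} conjectured that the index obtained by gluing two $SU(3)$ trifundamental multiplets is symmetric in its four $SU(3)$ fugacities. Written out for kernels, the relation $[I(w),I(z)]=0$ is the hyperbolic version of this duality.

\begin{corollary}
The integral $\int\cS_2(v,w,-x)\cS_2(x,y,z)W(x)dx$ is invariant under all permutations of $v,w,y,z\in E_3$.
\end{corollary}

The relation $r=N/(N-2)$ was used twice in Section~3: in the inversion formula \eqref{SM}, and in the cancellation of Gaussians in Theorem~\ref{fib}. Its only solutions in integers with $N\ge3$ are $(3,3)$ and $(4,2)$. This indicates why only $A_2$ and $A_3$ occur.

We end with a formal remark on the reduced operator \eqref{red}, which is not used above. In the nonrelativistic limit, $\chi(x)$ becomes a constant plus a multiple of $x^2$, and $H(x)$ becomes the rational dual Toda operator. The Whittaker transform turns $x^2$ into the open $n$-particle Toda Hamiltonian, with potential $\sum_je^{-\beta_j\cdot y}$, where the $\beta_j$ are the simple roots of $A_{n-1}$. It turns the dual operator into multiplication by $e^{\om_1\cdot y}$. The vectors $\beta_j$ and $-\om_1$ have the Cartan matrix of type $A_2^{(2)}$ for $n=2$, and of type $G_2^{(1)}$ for $n=3$. Razamat's hyperbolic systems may thus be viewed as direct integrals, over the coupling constant, of relativistic affine Toda chains of these two types.

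\appendix
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\addcontentsline{toc}{section}{Appendix A. The hyperbolic gamma function}
\section*{Appendix A. The hyperbolic gamma function}

For $|\im z|<a$, the hyperbolic gamma function~\cite{Ru97} is given by
\be
G(a_+,a_-;z)=\exp\Big(i\int_0^\infty\frac{dy}y\Big(\frac{\sin2yz}{2\sinh(a_+y)\sinh(a_-y)}-\frac z{a_+a_-y}\Big)\Big).
\ee
It is symmetric in $a_+,a_-$, and invariant under a common scaling of $a_+,a_-,z$. It extends meromorphically, with poles at $-ia-ija_+-ila_-$ ($j,l\ge0$) and zeros at the opposite points. We use the relations
\be\label{Gade}
\frac{G(z+ia_\de/2)}{G(z-ia_\de/2)}=2c_{-\de}(z),\qquad G(z)G(-z)=1,\qquad\overline{G(z)}=G(-\bar z),
\ee
\be\label{Gres}
\lim_{z\to0}zG(z-ia)=\frac{i\sqrt{a_+a_-}}{2\pi},\quad G(ia_--ia)=\sqrt{\frac{a_-}{a_+}},\quad G(\pm z-ia)=\frac1{4s_+(z)s_-(z)},
\ee
and the multiplication formula
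\be\label{Gmul}
G(a_+/r,a_-;z)=\prod_{j=1}^rG\Big(a_+,a_-;z+ia_+\frac{r+1-2j}{2r}\Big).
\ee

Now let $a_+a_-=1$. For $\ep=+,-$, as $\ep\,\re z\to\infty$ with $\im z$ bounded, we have
\be\label{Gas}
G(z)=\exp\big(-i\ep(\pi z^2/2+\gamma)\big)(1+o(1)),\qquad\gamma=\pi(a_+^2+a_-^2)/24 .
\ee
This holds locally uniformly for complex $a_-$ near the positive axis~\cite[Section~2]{Rai09}. For bounded $y$, and away from the poles, it gives
\be\label{Gb}
|G(x+iy)|\le Ce^{\pi y|x|}.
\ee

Finally we recall the hyperbolic beta integral of type $A_{m-1}$; see~\cite[Section~4]{Rai09} and~\cite[Eq.~(3.2)]{SaSp24}. Put $\Gamma(z)=G(z-ia)$. Let $\mu_0,\dots,\mu_m$ and $\nu_0,\dots,\nu_m$ lie in the upper half plane, and let their sums $\mu$ and $\nu$ satisfy $\mu+\nu=2ia$. Then
\begin{multline}
\int_{E_m^+}\prod_{j=0}^m\prod_{l=1}^m\Gamma(\mu_j-w_l)\Gamma(\nu_j+w_l)\,W(w)dw\\
=\prod_{j,l=0}^m\Gamma(\mu_j+\nu_l)\prod_{j=0}^m\Gamma(\mu-\mu_j)\Gamma(\nu-\nu_j).
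\end{multline}

To obtain \eqref{semi}, take $\mu_j=v_j+t$ and $\nu_j=t'-u_j$ for $j\ge1$. Divide by $\exp(-i\pi m[(\mu_0-ia)^2-(\nu_0-ia)^2]/2)$, and let $\re\mu_0\to\infty$ with $\mu_0+\nu_0$ fixed. By \eqref{Gas}, the normalized product of the $j=0$ factors in the integrand tends to $1$. It stays bounded, because $\im(\mu_0+\nu_0)<2a$ and $\sum_l|R-w_l|\ge mR$ for $R>0$. So dominated convergence applies. On the right, the normalized product of the factors with large arguments also tends to $1$. What remains is
\[
\Pi(v,u;t+t'-ia)\,\Gamma(mt)\Gamma(mt')/\Gamma(mt+mt'),
\]
and this is \eqref{semi}.

\begin{thebibliography}{KKW26}

\bibitem[DKM21]{DKM21} S.~\'E.~Derkachov, K.~K.~Kozlowski and A.~N.~Manashov, \emph{Completeness of SoV representation for $\mathrm{SL}(2,\R)$ spin chains}, arXiv:2102.13570.

\bibitem[HR12]{HR12} M.~Halln\"as and S.~Ruijsenaars, \emph{Kernel functions and B\"acklund transformations for relativistic Calogero--Moser and Toda systems}, J. Math. Phys. \textbf{53} (2012), 123512.

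\bibitem[JP00]{JP} M.~Jarnicki and P.~Pflug, \emph{Extension of holomorphic functions}, de Gruyter, 2000.

\bibitem[KM16]{KM16} R.~Kashaev and M.~Mari\~no, \emph{Operators from mirror curves and the quantum dilogarithm}, Comm. Math. Phys. \textbf{346} (2016), 967--994.

\bibitem[Ka76]{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[KLS02]{KLS02} S.~Kharchev, D.~Lebedev and M.~Semenov-Tian-Shansky, \emph{Unitary representations of $U_q(\mathfrak{sl}(2,\R))$, the modular double and the multiparticle $q$-deformed Toda chains}, Comm. Math. Phys. \textbf{225} (2002), 573--609.

\bibitem[KKW26]{KKW26} M.~Kim, S.-S.~Kim and X.~Wang, \emph{Quantum curves of 6d SCFTs on a $-3$ curve}, arXiv:2610.40203.

\bibitem[NNR23]{NNR23} B.~Nazzal, A.~Nedelin and S.~S.~Razamat, \emph{Ground state wavefunctions of elliptic relativistic integrable Hamiltonians}, arXiv:2305.09718.

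\bibitem[PG92]{PG92} V.~Pasquier and M.~Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A \textbf{25} (1992), 5243--5252.

\bibitem[Rai09]{Rai09} E.~M.~Rains, \emph{Limits of elliptic hypergeometric integrals}, Ramanujan J. \textbf{18} (2009), 257--306.

\bibitem[Ra18]{Ra18} S.~S.~Razamat, \emph{Flavored surface defects in 4d $\mathcal N=1$ SCFTs}, arXiv:1808.09509.

\bibitem[RZ18]{RZ18} S.~S.~Razamat and G.~Zafrir, \emph{Compactification of 6d minimal SCFTs on Riemann surfaces}, arXiv:1806.09196.

\bibitem[Ru97]{Ru97} S.~N.~M.~Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem[Ru20]{Ru20} S.~Ruijsenaars, \emph{On Razamat's $A_2$ and $A_3$ kernel identities}, arXiv:2003.11353.

\bibitem[SaSp24]{SaSp24} G.~A.~Sarkissian and V.~P.~Spiridonov, \emph{Complex and rational hypergeometric functions on root systems}, arXiv:2407.05348.

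\bibitem[SS18]{SS18} G.~Schrader and A.~Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.

\bibitem[SW06]{SW06} V.~P.~Spiridonov and S.~O.~Warnaar, \emph{Inversions of integral operators and elliptic beta integrals on root systems}, Adv. Math. \textbf{207} (2006), 91--132.

\end{thebibliography}

\end{document}
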